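# The Lipschitz saturation of every toric singularity is toric: a proof by Nakayama's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duarte and Giles Flores proved that the Lipschitz saturation of a toric singularity with smooth normalization is again toric. We give a short proof using one diagonal change of variables and Nakayama's lemma. It needs nothing about integral closures of ideals beyond the definition. It also needs no hypothesis on the normalization, so the theorem holds for all toric singularities, as those authors expected.

## 1. Introduction

### Definitions

Let $\Gamma=\mathbb Na_1+\dots+\mathbb Na_n\subset\mathbb Z^d$, with all $a_i\neq0$. Assume that the cone $C=\mathbb R_{\ge0}a_1+\dots+\mathbb R_{\ge0}a_n$ contains no line and, without loss of generality, that $\Gamma$ generates $\mathbb Z^d$ as a group. Put $\overline\Gamma=C\cap\mathbb Z^d$. For $k\in\mathbb N^n$ put $\pi(k)=\sum k_ia_i$, and let
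$$X_\Gamma=\{z\in\mathbb C^n : z^k=z^l\text{ whenever }\pi(k)=\pi(l)\}.$$
A *toric singularity* is a germ isomorphic to such a reduced germ $(X_\Gamma,0)$.

Let $A=\mathcal O_{X,0}$ be the local ring of a reduced irreducible germ, and let $\overline A$ be its normalization. For $f\in\overline A$ put
$$\Delta f=f\otimes1-1\otimes f\ \in\ \overline A\,\widehat\otimes_{\mathbb C}\,\overline A=\mathcal O_{\overline X\times\overline X,(0,0)}.$$
Let $I_\Delta$ be the ideal generated by $\Delta(A)$, that is, the kernel of the map to $\overline A\,\widehat\otimes_A\,\overline A$. The *Lipschitz saturation* of Pham and Teissier [PT] is
$$A^s=\{f\in\overline A:\Delta f\text{ is integral over }I_\Delta\}.$$
Thus $f\in A^s$ means that there is an equation
$$(\Delta f)^e+h_1(\Delta f)^{e-1}+\dots+h_e=0,\qquad h_j\in I_\Delta^{\,j}.\tag{1}$$
The set $A^s$ is a ring between $A$ and $\overline A$. The corresponding germ is denoted $(X^s,0)$.

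### Previous results

The Lipschitz saturation of an irreducible curve germ is a monomial curve, a result that goes back to [PT]. In arbitrary dimension, Duarte and Giles Flores proved the following.

> **Theorem** [DG, Theorem 3.2]. If $(X,0)$ is a toric singularity with smooth normalization, then $(X^s,0)$ is a toric singularity.

They state in their introduction that they believe this holds for all toric singularities. They explain in [DG, Remark 3.4] why their proof needs smoothness.

Bernard, Chávez-Martínez and Giles Flores [BCG] later determined the semigroup of $(X^s,0)$ when the normalization is smooth. They rely on [DG] for the fact that $(X^s,0)$ is toric, and note in their Section 2 that this is known only in that case. To my knowledge, the proof in [DG] is the only one in the literature.

### What is new

We give a simpler proof of this theorem, and the same proof removes the smoothness hypothesis.

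**Theorem 1.** *Let $(X,0)=(X_\Gamma,0)$ be any toric singularity. Let $\Gamma^s$ be the set of $m\in\overline\Gamma$ whose monomial belongs to $\mathcal O_{X,0}^s$. Then $\Gamma^s$ is a finitely generated semigroup and*
$$(X^s,0)\cong(X_{\Gamma^s},0).$$

The proof is Section 3. Section 2 recalls the standard description of a toric germ and its normalization by power series. Section 4 verifies that description directly, so no result of [DG] or [BCG] is used. The algebraic tools are Nakayama's lemma and the fact that a convergent power series ring is a Noetherian local factorial ring [GLS, §I.1]. Section 5 compares the two proofs.

Two ingredients are borrowed. Rescaling the variables in equation (1) already appears in [DG, Lemma 3.3]. The principle that a torus-stable space of polynomials is spanned by monomials is classical [CLS, Lemma 1.1.16]. The simplification comes from applying that principle to a single finite-dimensional quotient. This handles infinite series and finite generation at the same time.

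## 2. Monomial coordinates

Choose integer linear forms $\ell_1,\dots,\ell_r$ with $C=\{\ell_1\ge0,\dots,\ell_r\ge0\}$. Since $C$ contains no line, the map $(\ell_1,\dots,\ell_r)$ is injective. Identify $\mathbb Z^d$ with its image $L\subset\mathbb Z^r$. Then
$$\Gamma\subset\overline\Gamma=L\cap\mathbb N^r,\qquad L=\Gamma-\Gamma .$$

We work in the ring $\mathbb C\{u\}=\mathbb C\{u_1,\dots,u_r\}$ of convergent series $f=\sum f_mu^m$. The *support* of $f$ is $\{m:f_m\neq0\}$. For $E\subset\mathbb N^r$, let $\mathbb C\{E\}$ be the space of convergent series with support in $E$. Because convergence is absolute, for $a\in\mathbb N^r$ we have
$$u^a\,\mathbb C\{E\}=\mathbb C\{a+E\},\qquad \mathbb C\{E\}+\mathbb C\{E'\}=\mathbb C\{E\cup E'\}.\tag{2}$$

From now on, let
$$A=\{G(u^{a_1},\dots,u^{a_n}) : G\in\mathbb C\{z_1,\dots,z_n\}\}\subset\mathbb C\{\Gamma\}.$$
As a quotient of $\mathbb C\{z\}$, this is a Noetherian local ring with residue field $\mathbb C$ and maximal ideal $\mathfrak m=(u^{a_1},\dots,u^{a_n})$.

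**Proposition 2** (standard).

(a) *The substitution $z_i=u^{a_i}$ identifies $\mathcal O_{X_\Gamma,0}$ with $A$.*

(b) *The normalization of $A$ is $\overline A=\mathbb C\{\overline\Gamma\}$, and it is a finitely generated $A$-module.*

When the normalization is smooth, one can take $r=d$ and $\overline\Gamma=\mathbb N^d$. The proposition then just says that $u\mapsto(u^{a_1},\dots,u^{a_n})$ is the normalization map. This is also the starting point of the proof in [DG].

## 3. The proof

Let $p=(2,3,5,\dots)$ be the vector of the first $r$ primes. Define an automorphism $\tau$ of $\mathbb C\{u\}$ by
$$(\tau f)(u)=f(p_1u_1,\dots,p_ru_r).$$
Then $\tau u^m=p^mu^m$, and **distinct monomials have distinct eigenvalues** $p^m=\prod_j p_j^{m_j}$. The map $\tau$ sends $A$ onto itself and each $\mathbb C\{E\}$ onto itself.

**Lemma 3.** *Let $B\subset\overline A$ be an $A$-submodule with $\tau B\subset B$. Let $S$ be the union of the supports of its elements. Then there is a finite set $F\subset S$ such that*
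$$B=\mathbb C\{S\}=\sum_{b\in F}Au^b .$$

*Proof.* Put $M=\mathbb C\{S\}$, so that $B\subset M\subset\overline A$. Since $u^{a_i}B\subset B$, we have $a_i+S\subset S$ for all $i$. Hence $M$ is an $A$-submodule of $\overline A$. It is finitely generated, because $\overline A$ is finite over the Noetherian ring $A$.

Put $S'=\bigcup_i(a_i+S)$ and $F=S\setminus S'$. By (2),
$$\mathfrak mM=\sum_iu^{a_i}M=\mathbb C\{S'\},\qquad\text{so}\qquad M=\mathbb C\{F\}\oplus\mathfrak mM .$$
The space $M/\mathfrak mM$ is finite-dimensional, so $F$ is finite. By Nakayama's lemma, $M=\sum_{b\in F}Au^b$.

Fix $b\in F$. By the definition of $S$, some $f\in B$ has $f_b\neq0$. The series
$$\prod_{c\in F\setminus\{b\}}(\tau-p^c)\,f$$
lies in $B$. Its coefficient at each $c\in F\setminus\{b\}$ is zero, and its coefficient at $b$ is $f_b\prod_{c\ne b}(p^b-p^c)\neq0$. Therefore $u^b\in B+\mathfrak mM$.

It follows that $M=B+\mathfrak mM$, and Nakayama's lemma gives $B=M$. ∎

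*Proof of Theorem 1.* The automorphism $\tau$ of $\overline A$ induces an automorphism $\tau\widehat\otimes\tau$ of $\overline A\,\widehat\otimes_{\mathbb C}\,\overline A$, which sends $\Delta f$ to $\Delta(\tau f)$. It preserves $I_\Delta$, because $\tau A=A$. So it turns an equation (1) for $f$ into an equation (1) for $\tau f$. Thus $\tau A^s\subset A^s$, and Lemma 3 gives
$$A^s=\mathbb C\{S\}=\sum_{b\in F}Au^b,\qquad F\text{ finite}.\tag{3}$$

The first equality shows that $S=\Gamma^s$, which is a semigroup because $A^s$ is a ring. The second shows that $S=F+\Gamma$. So $S$ is generated by the $a_i$ and the nonzero elements of $F$. It has the same cone and lattice as $\Gamma$, since $\Gamma\subset S\subset\overline\Gamma$.

By Proposition 2(a) applied to these generators, $\mathcal O_{X_S,0}$ is the ring of convergent series in the corresponding monomials. This ring contains $\sum_{b\in F}Au^b$ and is contained in $\mathbb C\{S\}$. By (3), it equals $A^s$. ∎

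## 4. Verification of the standard description

For Proposition 2, compare [GP] and [DG, §2]. The direct proof below is independent of Section 3. The presentation $\overline\Gamma=L\cap\mathbb N^r$ and the splitting argument for normality are classical (see [H]). The finiteness argument is the usual proof of Gordan's lemma.

*Proof of Proposition 2.* (a) Let $G=\sum_k c_kz^k$ be convergent. We must show that $G$ vanishes on $(X_\Gamma,0)$ if and only if $G(u^{a_1},\dots,u^{a_n})=0$. The forward implication holds because the monomial map takes values in $X_\Gamma$.

Conversely, suppose $G(u^{a_1},\dots,u^{a_n})=0$. Then each of the finite sums $\sum_{\pi(k)=m}c_k$ is zero. At a point $z\in X_\Gamma$, the value $z^k$ depends only on $\pi(k)$. For $z\in X_\Gamma$ near $0$, grouping the terms of the absolutely convergent series by $\pi(k)$ therefore gives $G(z)=0$.

(b) For each $m\in\overline\Gamma$, choose an expression $m=\sum\lambda_ia_i$ with real $\lambda_i\ge0$. Put
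$$k(m)=(\lfloor\lambda_1\rfloor,\dots,\lfloor\lambda_n\rfloor),\qquad q(m)=m-\pi(k(m)).$$
The lattice points $q(m)$ lie in a bounded part of $C$, so they form a finite set $Q\subset\overline\Gamma$. Every $f\in\mathbb C\{\overline\Gamma\}$ can be written as
$$f=\sum_{q\in Q}u^q\,G_q(u^{a_1},\dots,u^{a_n}),\qquad G_q=\sum_{m:\ q(m)=q}f_m\,z^{k(m)} .$$

Each $G_q$ converges. Indeed, write $|m|$ for the total degree and choose $K,\rho\ge1$ with $|f_m|\le K\rho^{|m|}$ for all $m$. The coefficient of $z^k$ in $G_q$ is either $0$ or $f_{q+\pi(k)}$. Its modulus is therefore at most $K\rho^{|q|}(\rho^D)^{|k|}$, where $D=\max_i|a_i|$.

Hence the ring $\mathbb C\{\overline\Gamma\}=\sum_{q\in Q}Au^q$ is finite over $A$. It lies in the fraction field of $A$, since $Q\subset\Gamma-\Gamma$. Thus $\mathbb C\{\overline\Gamma\}\subset\overline A$.

Conversely, let $f=g/h$ be integral over $A$, with $g,h\in A$ and $h\neq0$. The ring $\mathbb C\{u\}$ is factorial, hence normal, so $f\in\mathbb C\{u\}$. Write $f=f'+f''$, with $f'$ supported in $L$ and $f''$ supported outside $L$. In the equation
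$$hf''=g-hf',$$
the left side is supported outside the group $L$ and the right side is supported in $L$. Both sides therefore vanish. So $f''=0$ and $f\in\mathbb C\{L\cap\mathbb N^r\}=\mathbb C\{\overline\Gamma\}$. ∎

## 5. Comparison and a further consequence

Once monomial coordinates are in place, the proof in [DG, §3] has four steps.

1. It shows that the integral closure of a homogeneous ideal of a convergent power series ring is homogeneous, by an argument communicated by Swanson and Huneke. This uses the polynomial case, faithful flatness, the contraction of integral closures under faithfully flat extensions, and the formula $\bigcap_k\overline{J+\mathfrak n^k}=\overline J$ for the maximal ideal $\mathfrak n$.
2. It separates the monomials of a homogeneous element of $A^s$, using generic points of the torus and the nondegeneracy of the Veronese variety.
3. It proves $\mathbb C\{\Gamma^s\}\subset A^s$ by a second use of the intersection formula.
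4. It proves that $\Gamma^s$ is finitely generated, using a monomial order and an ascending chain of ideals.

Lemma 3 replaces all four steps. None of the results on integral closure in steps 1 and 3 is needed, and we use no valuative or metric criterion in their place. Step 1 is where [DG] needs $\overline A\,\widehat\otimes_{\mathbb C}\,\overline A$ to be a power series ring, which explains why the smoothness hypothesis disappears. Like the original proof, ours does not compute $\Gamma^s$. For smooth normalization, that is done in [BCG].

The proof of Theorem 1 uses only that $A^s$ is a $\tau$-stable ring between $A$ and $\overline A$. It therefore applies to the Hölder saturations of Bernard and Rangachev [BR]. For $0<\alpha\le1$, the *$\alpha$-Hölder saturation* is defined by the ring $A^\alpha$ of meromorphic germs that are $\alpha$-Hölder for the ambient metric.

**Corollary 4.** *Every Hölder saturation of a toric singularity is toric.*

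*Proof.* The ring $A^\alpha$ contains $A$. It lies in $\overline A$, which is the ring of bounded meromorphic germs. The map $\tau$ is the pullback by the linear automorphism $z_i\mapsto p^{a_i}z_i$ of $\mathbb C^n$. This automorphism preserves $X_\Gamma$ and is Lipschitz, so $\tau A^\alpha\subset A^\alpha$. Lemma 3 gives (3) with $A^\alpha$ in place of $A^s$, and the rest of the proof of Theorem 1 is unchanged. ∎
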